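\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\rad}{rad}

\title[The explicit Chebotarev Brun--Titchmarsh theorem]{A short proof of an explicit Chebotarev variant of the Brun--Titchmarsh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
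We give a short proof of the explicit Brun--Titchmarsh theorem for Frobenius classes due to Hu, Iyer, and Shashkov. It uses only textbook facts about number fields and a single contour integral, and it yields a smaller constant in a wider range.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

For coprime integers $a$ and $q\ge 1$, write $\pi(x;q,a)$ for the number of primes up to $x$ in the class $a$ modulo $q$. Sieve methods bound this quantity from above even when $q$ is almost as large as $x$. The standard result is the Brun--Titchmarsh theorem, which Montgomery and Vaughan~\cite{MV} brought to the form
\begin{equation}\label{eq:MV}
\pi(x;q,a)\le \frac{2x}{\varphi(q)\log(x/q)},\qquad x>q.
\end{equation}

Over number fields, Frobenius classes take the place of residue classes. Given a Galois extension $L/F$ of number fields with group $G$ and a conjugacy class $C$ of $G$, put
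\[
\pi_C(x,L/F):=\#\Big\{\fp\text{ a prime of }F\text{ unramified in }L:\ \Big(\frac{L/F}{\fp}\Big)=C,\ \N_{F/\Q}\fp\le x\Big\}.
\]
Lagarias, Montgomery, and Odlyzko~\cite{LMO} obtained the bound
\begin{equation}\label{eq:LMO}
\pi_C(x,L/F)\ll\frac{|C|}{|G|}\frac{x}{\log x}
\end{equation}
for $\log x\gg(\log D_L)(\log\log D_L)(\log\log\log e^{20}D_L)$, where $D_L$ is the absolute discriminant of $L$. Later results follow Weiss~\cite{Wei} in measuring the range by means of an abelian subgroup $A\subseteq G$ that meets $C$. Let $K$ be the field fixed by $A$, with degree $n_K$ and absolute discriminant $D_K$, and let
\begin{equation}\label{eq:Q}
\cQ:=\max_{\chi\in\widehat A}\N_{K/\Q}\ff_\chi,
\end{equation}
where the ideal $\ff_\chi$ is the conductor of $\chi$. Using a log-free zero density estimate, Thorner and Zaman~\cite{TZ18} proved \eqref{eq:LMO} once $x$ exceeds a constant times an explicit power of $D_K\cQ n_K^{n_K}$. Debaene~\cite{Deb} obtained an explicit bound for $F=\Q$ by combining the Selberg sieve with lattice point counting, and Deshouillers, Gun, Ramar\'e, and Sivaraman~\cite{DGRS} gave an explicit Brun--Titchmarsh theorem for ray classes. Hu, Iyer, and Shashkov~\cite[Theorem~1.1]{HIS} combined the Selberg sieve with bounds for Hecke $L$-functions. Their main theorem is that, for every base field $F$,
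\begin{equation}\label{eq:HIS}
\pi_C(x,L/F)\le 11.3\,\frac{|C|}{|G|}\frac{x}{\log x},\qquad x\ge e^{92n_K+36}(D_K\cQ)^{8.4}n_K^{4.2n_K}.
\end{equation}

The purpose of this paper is to give a simpler proof of \eqref{eq:HIS}. The argument leads to a stronger statement, which has the same shape as \eqref{eq:MV}.

\begin{thm}\label{thm:main}
Suppose that $C$ is a conjugacy class in the group $G$ of a Galois extension $L/F$ of number fields, and that $A\subseteq G$ is an abelian subgroup meeting $C$. With $K=L^A$ and $\cQ$ as in \eqref{eq:Q}, set
\begin{equation}\label{eq:B}
B:=e^{16n_K+24}(D_K\cQ)^4n_K^{3n_K}.
\end{equation}
If $x>B$, then
\begin{equation}\label{eq:main}
\pi_C(x,L/F)\le \frac{|C|}{|G|}\frac{3x}{\log(x/B)}.
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
\pi_C(x,L/F)\le 10.5\,\frac{|C|}{|G|}\frac{x}{\log x},\qquad x\ge e^{22.4n_K+33.6}(D_K\cQ)^{5.6}n_K^{4.2n_K}.
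\end{equation}
\end{thm}

\begin{remark}
The range in \eqref{eq:main2} contains the range in \eqref{eq:HIS}, so Theorem~\ref{thm:main} implies \eqref{eq:HIS} in full. We do not revisit the applications to modular forms given in \cite{HIS}.
\end{remark}

Like Weiss and Hu--Iyer--Shashkov, we apply the Selberg sieve to a smoothed count of ideals. Three observations remove most of the work that this requires in \cite{HIS}.

First, the ramified primes need not be excluded. In \cite{HIS} all characters are taken modulo the conductor of $L/K$. The missing Euler factors must then be bounded near the imaginary axis, which takes an estimate of Weiss for the number of ramified primes and a computation with the primes below $400$. We keep every character primitive. The usual orthogonality sum is then no longer an indicator function, but it is still nonnegative, and an upper bound sieve needs no more.

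Second, we integrate on the line $\Re(s)=-\frac12$. There the quotient of gamma factors in the functional equation has modulus exactly $(|s|/2\pi)^{n_K}$. No explicit convexity bound is needed, and the contour integral is bounded by a multiple of $\int dt/(\frac14+t^2)$. We pick up an extra residue $L(0,\chi)$, but the resulting formula bounds this residue by itself, because a very short sum over ideals is empty. The outcome is an analogue of $\lfloor y\rfloor=y+O(1)$ that holds for all $y>0$.

Third, this one estimate also controls the main term of the sieve. Integrating it against $dy/y^2$ gives the lower bound for $\sum_{\N\fa\le z}1/\N\fa$, for which \cite[\S4.2]{HIS} carries out a second contour integration with further bounds on the test function.

In addition, we pass from $F$ to $K$ by an inequality with no error term, in place of the estimate of Murty, Murty, and Saradha~\cite{MMS}. No numerical optimization is required, and every constant can be checked by hand. The individual devices are classical, and we indicate their sources as they appear. No result of \cite{HIS} or \cite{Wei} is assumed.

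\subsection*{Outline of the paper}
Section~\ref{sec:prelim} lists the standard facts that we assume and draws some quick consequences. Section~\ref{sec:reduce} reduces Theorem~\ref{thm:main} to abelian extensions. Section~\ref{sec:sums} contains the estimate for sums over ideals, Section~\ref{sec:sieve} inserts it into the sieve, and Section~\ref{sec:BT} finishes the proof by choosing the sieving level.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
Let $L/K$ be an abelian extension of number fields with group $A$. We write $s=\sigma+it$ and adopt these conventions:
\begin{itemize}
\item $n=n_K$ is the degree of $K$, $h_K$ is its class number, and $\N$ is the absolute norm.
\item $\kappa_K$ is the residue at $s=1$ of the Dedekind zeta function $\zeta_K(s)$.
\item Sums over ideals run over nonzero ideals of the ring of integers $\cO_K$.
\item $\mu$ and $\varphi$ are the M\"obius and Euler functions on ideals, $\rad\fa$ is the product of the primes dividing $\fa$, and $[\fa,\fb]$ is the least common multiple.
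\item $\chi_0$ is the trivial character of $A$, and $\delta(\chi)$ is $1$ if $\chi=\chi_0$ and $0$ otherwise.
\end{itemize}

For each prime $\fp$ of $K$, let $I_\fp\subseteq A$ be its inertia group, and choose a Frobenius element $g_\fp\in A$, which is well defined modulo $I_\fp$. We regard $\chi\in\widehat A$ as the completely multiplicative function on ideals with
\begin{equation}\label{eq:chi}
\chi(\fp):=\begin{cases}\chi(g_\fp)&\text{if $\chi$ is trivial on $I_\fp$,}\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and we set $L(s,\chi):=\sum_\fa\chi(\fa)\N\fa^{-s}$ for $\sigma>1$. Thus $L(s,\chi_0)=\zeta_K(s)$. We assume the following facts, for which see \cite[Chapters I, VI, VII]{Neu}.

\begin{enumerate}
\item[(F1)] \emph{Artin reciprocity.} The function \eqref{eq:chi} is a primitive character of the narrow ray class group modulo $\ff_\chi$, extended by zero. Distinct characters of $A$ give distinct functions, and $\ff_{\chi_0}=\cO_K$.

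\item[(F2)] \emph{Hecke's functional equation.} The function $(s-1)^{\delta(\chi)}L(s,\chi)$ is entire of finite order. Put $\Gamma_{\mathbb R}(s):=\pi^{-s/2}\Gamma(s/2)$ and $D_\chi:=D_K\N\ff_\chi$. There are $a_1,\dots,a_n\in\{0,1\}$ such that
\[
\Lambda(s,\chi):=D_\chi^{s/2}L(s,\chi)\prod_{j=1}^n\Gamma_{\mathbb R}(s+a_j)
\quad\text{satisfies}\quad |\Lambda(s,\chi)|=|\Lambda(1-\bar s,\chi)|.
\]

\item[(F3)] \emph{Class groups.} The narrow ray class group modulo $\ff$ has order at most $2^nh_K\N\ff$. By Minkowski's bound, each ideal class contains an ideal of norm at most $\sqrt{D_K}$.
\end{enumerate}

Comparing Euler products gives $\zeta_K(\sigma)\le\zeta(\sigma)^n\le(\frac{\sigma}{\sigma-1})^n$ for $\sigma>1$. Hence
\begin{equation}\label{eq:trivial}
\zeta_K(3/2)\le 3^n,\qquad \zeta_K(2)\le 2^n,\qquad \#\{\fa:\N\fa\le y\}\le y^2\zeta_K(2)\le 2^ny^2 .
\end{equation}

\subsection{Estimates on the line $\sigma=-\frac12$}
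We need an explicit bound for $L(s,\chi)$ on one line only.

\begin{lem}\label{lem:L}
Let $\chi\in\widehat A$. If $\sigma=-\frac12$, then $|L(s,\chi)|\le D_\chi(|s|/2)^n$. Moreover, $L(s,\chi)=O_\chi(|t|^n)$ for $-\frac12\le\sigma\le2$ and $|t|\ge1$.
\end{lem}

\begin{proof}
When $\sigma=-\frac12$ we have $1-\bar s=s+2$ and $|s+1|=|s|$. Since $\Gamma_{\mathbb R}(s+2)=\frac{s}{2\pi}\Gamma_{\mathbb R}(s)$, the functional equation becomes
\[
|L(s,\chi)|=D_\chi\Big(\frac{|s|}{2\pi}\Big)^n|L(s+2,\chi)|.
\]
The first claim follows from $|L(s+2,\chi)|\le\zeta_K(3/2)\le 3^n<\pi^n$. The function $(s-1)L(s,\chi)/(s+2)^{n+1}$ is therefore bounded on both edges of the strip, and so throughout the strip by the Phragm\'en--Lindel\"of principle.
\end{proof}

The second claim serves only to justify moving a contour, and its implied constant plays no role. To offset the growth of $L(s,\chi)$, we average the sharp cutoff $n+1$ times. Repeated averaging followed by a shift to the left of the critical strip goes back to Landau~\cite{Lan}, and similar test functions appear in \cite{Wei,TZ18,HIS}.

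\begin{lem}\label{lem:w}
There is a continuous function $w\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, whose Mellin transform $W(s):=\int_0^\infty w(u)u^{s-1}\,du$ has the following properties.
\begin{enumerate}
\item[(a)] $W(s)-1/s$ extends to an entire function, and $1\le W(1)\le e^{1/10}$.
\item[(b)] $W(s)=O_n(|s|^{-n-2})$ for $-\frac12\le\sigma\le2$.
\item[(c)] $|W(s)|\le 20(80n)^n|s|^{-n-2}$ for $\sigma=-\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=n+1$ and $h=1/(10k)$. Let $U$ be the sum of $k$ independent random variables, each uniform on $[0,h]$, so that $0\le U\le\frac1{10}$. Take $w(u):=\mathbb P(u\le e^U)$. For $\sigma>0$,
\[
W(s)=\frac{\mathbb E[e^{sU}]}{s}=\frac1s\Big(\frac{e^{hs}-1}{hs}\Big)^{k},
\]
which gives (a) and (b). For (c), use $|e^{hs}-1|\le2$ and
\[
(2/h)^k=20^{n+1}(n+1)(n+1)^n\le 20^{n+1}\,2^n(2n)^n=20(80n)^n.\qedhere
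\]
\end{proof}

\subsection{Auxiliary results}
The next lemma lets us work with primitive characters throughout. It expresses the familiar device of averaging over inertia at the ramified primes, used for instance by Serre~\cite[\S2]{Ser}.

\begin{lem}\label{lem:rho}
Let $g\in A$, and define
\[
\rho_g(\fa):=\frac1{|A|}\sum_{\chi\in\widehat A}\overline{\chi(g)}\chi(\fa).
\]
Then $\rho_g(\fa)\ge0$ for every ideal $\fa$, and $\rho_g(\fp)=1$ if $\fp$ is unramified with $g_\fp=g$.
\end{lem}

\begin{proof}
Write $\fa=\prod\fp^{e_\fp}$, put $g_\fa=\prod g_\fp^{e_\fp}$, and let $I$ be the group generated by the $I_\fp$ with $\fp\mid\fa$. By \eqref{eq:chi}, $\chi(\fa)$ equals $\chi(g_\fa)$ if $\chi$ is trivial on $I$, and equals $0$ otherwise. By orthogonality on $A/I$, the value $\rho_g(\fa)$ is $1/|I|$ if $g\in g_\fa I$, and is $0$ otherwise.
\end{proof}

A crude bound for the degree will suffice. As in \cite[Lemma~2.11]{TZ17}, we count characters according to their conductors.

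\begin{lem}\label{lem:degree}
We have $|A|\le 8^nD_K\cQ^3$.
\end{lem}

\begin{proof}
By \eqref{eq:trivial}, there are at most $2^n\cQ^2$ possibilities for $\ff_\chi$. By (F1) and (F3), each is the conductor of at most $2^nh_K\cQ$ characters of $A$. Finally, $h_K\le2^nD_K$ by (F3) and \eqref{eq:trivial}.
\end{proof}

\section{Reduction to abelian extensions}\label{sec:reduce}

For an element $g$ of an abelian Galois group, we abbreviate $\pi_{\{g\}}$ to $\pi_g$. The following special case of Theorem~\ref{thm:main} is proved in Section~\ref{sec:BT}.

\begin{lem}\label{lem:abelian}
Let $L/K$ be abelian with group $A$, let $g\in A$, and let $B$ be given by \eqref{eq:B}. If $x>B$, then
\[
|A|\,\pi_g(x,L/K)\le\frac{3x}{\log(x/B)}.
\]
\end{lem}

The general case follows by Deuring's counting argument~\cite{Deu}, which produces no error term when only an upper bound is wanted.

\begin{lem}\label{lem:base}
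In the setting of Theorem~\ref{thm:main}, let $g\in C\cap A$. For all $x>0$,
\[
\pi_C(x,L/F)\le\frac{|C|}{|G|}\,|A|\,\pi_g(x,L/K).
\]
\end{lem}

\begin{proof}
Let $f$ be the order of $g$. Let $\mathcal P$ be the set of primes $\fP$ of $L$ that lie over a prime counted by $\pi_C(x,L/F)$ and whose Frobenius element over $F$ is exactly $g$. Each counted prime has $|G|/f$ primes of $L$ above it. By conjugation, their Frobenius elements are evenly distributed over $C$. Thus
\[
|\mathcal P|=\frac{|G|}{f|C|}\,\pi_C(x,L/F).
\]
If $\fP\in\mathcal P$, then its decomposition group $\langle g\rangle$ lies in $A$, so $\fq=\fP\cap K$ has the same residue field as $\fP\cap F$. Hence $\fq$ has norm at most $x$, is unramified in $L$, and has Frobenius element $g$. Only $|A|/f$ primes of $L$ lie over such a $\fq$, so $|\mathcal P|\le\frac{|A|}{f}\pi_g(x,L/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
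Lemmas~\ref{lem:abelian} and~\ref{lem:base} give \eqref{eq:main}. The range in \eqref{eq:main2} is $x\ge B^{7/5}$. In that range $\log(x/B)\ge\frac27\log x$, and $3\cdot\frac72=10.5$.
\end{proof}

\section{Sums over ideals}\label{sec:sums}

From now on $L/K$ is abelian with group $A$. The sieve involves the two sums
\[
S(y,\chi):=\sum_\fa\chi(\fa)\,w\Big(\frac{\N\fa}{y}\Big)
\qquad\text{and}\qquad
V(z):=\sum_{\N\fa\le z}\frac1{\N\fa},
\]
where $w$ is the function from Lemma~\ref{lem:w}. We estimate both in terms of
\[
\Delta:=e^{4n+6}n^nD_K.
\]

\subsection{Estimating $S(y,\chi)$}
The error term in the following lemma does not depend on the length of the sum.

\begin{lem}\label{lem:S}
For all $\chi\in\widehat A$ and all $y>0$,
\[
\big|S(y,\chi)-\delta(\chi)\kappa_KW(1)y\big|\le\Delta\,\N\ff_\chi .
\]
\end{lem}

\begin{proof}
Put $R(y):=S(y,\chi)-\delta(\chi)\kappa_KW(1)y$ and $E:=20(40n)^nD_\chi$. Mellin inversion gives
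\[
S(y,\chi)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}L(s,\chi)W(s)y^s\,ds.
\]
By Lemmas~\ref{lem:L} and~\ref{lem:w}(b), the integrand is $O(t^{-2})$ as $|t|\to\infty$ in the strip $-\frac12\le\sigma\le2$. We may therefore move the contour to $\sigma=-\frac12$. The residues at $s=1$ and $s=0$ are $\delta(\chi)\kappa_KW(1)y$ and $L(0,\chi)$. By Lemmas~\ref{lem:L} and~\ref{lem:w}(c),
\begin{equation}\label{eq:R}
|R(y)-L(0,\chi)|\le\frac{E}{2\pi\sqrt y}\int_{-\infty}^\infty\frac{dt}{\frac14+t^2}=\frac{E}{\sqrt y}\le 2E,\qquad y\ge\tfrac14.
\end{equation}

For $y\le\frac12$ every term of $S(y,\chi)$ vanishes, so $R(y)$ is a constant multiple of $y$ there. In particular $2R(\frac14)-R(\frac12)=0$, and \eqref{eq:R} gives
\[
|L(0,\chi)|=\Big|2\big(L(0,\chi)-R(\tfrac14)\big)-\big(L(0,\chi)-R(\tfrac12)\big)\Big|\le6E.
\]
Hence $|R(y)|\le8E$ for $y\ge\frac14$. The same bound holds for $y<\frac14$, where $|R(y)|\le|R(\frac14)|$. Finally, $8E=160(40n)^nD_\chi\le\Delta\,\N\ff_\chi$, since $160<e^6$ and $40<e^4$.
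\end{proof}

\subsection{Estimating $V(z)$}
We now integrate Lemma~\ref{lem:S}. As in \cite[\S4.2]{HIS}, the contribution of the unit ideal absorbs the error, so no lower bound for $\kappa_K$ is needed.

\begin{lem}\label{lem:V}
If $z\ge4\Delta$, then $V(z)\ge\kappa_K\log\dfrac{z}{4\Delta}$.
\end{lem}

\begin{proof}
We have $\int_0^\infty w(\N\fa/y)y^{-2}\,dy=W(1)/\N\fa$, and only ideals of norm at most $z$ contribute to $S(y,\chi_0)$ when $y\le z/2$. Hence
\[
W(1)V(z)\ge\int_1^{z/2}S(y,\chi_0)\frac{dy}{y^2}.
\]
On $[1,2\Delta]$ we use $S(y,\chi_0)\ge w(1/y)=1$. On $[2\Delta,z/2]$ we use $S(y,\chi_0)\ge\kappa_KW(1)y-\Delta$, from Lemma~\ref{lem:S}. This gives
\[
W(1)V(z)\ge\Big(1-\frac1{2\Delta}\Big)+\kappa_KW(1)\log\frac z{4\Delta}-\frac12\ge\kappa_KW(1)\log\frac z{4\Delta}.\qedhere
\]
\end{proof}

\section{Applying the Selberg sieve}\label{sec:sieve}

We use a variant of Selberg's familiar weights $\mu(d)\log(z/d)/\log z$, with $V$ in place of the logarithm.

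\begin{lem}\label{lem:weights}
Let $z\ge1$, and put $\lambda(\fb):=\mu(\fb)V(z/\N\fb)/V(z)$, so that $\lambda(\cO_K)=1$ and $\lambda(\fb)=0$ for $\N\fb>z$. Then
\[
\sum_\fb|\lambda(\fb)|\le2^nz
\qquad\text{and}\qquad
\sum_{\fb_1,\fb_2}\frac{\lambda(\fb_1)\lambda(\fb_2)}{\N[\fb_1,\fb_2]}\le\frac1{V(z)}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:trivial} and
\[
V(z)\sum_\fb|\lambda(\fb)|\le\sum_{\N(\fb\fc)\le z}\frac1{\N\fc}\le\sum_{\N(\fb\fc)\le z}\frac{z}{\N\fb\,(\N\fc)^2}\le zV(z)\zeta_K(2).
\]
For the second, apply the identity $\N\fd=\sum_{\fr\mid\fd}\varphi(\fr)$ to the greatest common divisor $\fd$ of $\fb_1$ and $\fb_2$. The double sum becomes $\sum_\fr\varphi(\fr)\xi(\fr)^2$, where
\[
\xi(\fr):=\sum_{\fb:\ \fr\mid\fb}\frac{\lambda(\fb)}{\N\fb}
=\frac1{V(z)}\sum_{\N\fa\le z}\frac1{\N\fa}\sum_{\fb:\ \fr\mid\fb\mid\fa}\mu(\fb)
=\frac{\mu(\fr)}{V(z)}\sum_{\substack{\N\fa\le z\\ \rad\fa=\fr}}\frac1{\N\fa}.
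\]
Each ideal has exactly one radical, so $\sum_\fr|\xi(\fr)|=1$. For squarefree $\fr$, the sum of $1/\N\fa$ over all $\fa$ with radical $\fr$ is $\prod_{\fp\mid\fr}(\N\fp-1)^{-1}=1/\varphi(\fr)$, so $\varphi(\fr)|\xi(\fr)|\le1/V(z)$. These two facts give the second bound.
\end{proof}

\begin{lem}\label{lem:sieve}
Let $g\in A$. If $x>0$ and $z>4\Delta$, then
\[
\pi_g(x,L/K)\le\frac{e^{1/10}x}{|A|\log(z/(4\Delta))}+2\cdot4^n\Delta\cQ z^2.
\]
\end{lem}

\begin{proof}
Consider
\[
T:=\sum_\fa\rho_g(\fa)\,w\Big(\frac{\N\fa}x\Big)\Big(\sum_{\fb\mid\fa}\lambda(\fb)\Big)^2.
\]
By Lemma~\ref{lem:rho} every term is nonnegative, and each prime of norm greater than $z$ counted by $\pi_g(x,L/K)$ contributes $1$. Thus $\pi_g(x,L/K)\le T+2^nz^2$, by \eqref{eq:trivial}.

Each $\chi$ is completely multiplicative and bounded by $1$. So for every ideal $\fd$, whether or not it has ramified factors, Lemma~\ref{lem:S} gives
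\[
\sum_{\fa:\ \fd\mid\fa}\rho_g(\fa)\,w\Big(\frac{\N\fa}x\Big)
=\frac1{|A|}\sum_{\chi\in\widehat A}\overline{\chi(g)}\chi(\fd)\,S\Big(\frac x{\N\fd},\chi\Big)
=\frac{\kappa_KW(1)x}{|A|\,\N\fd}+r(\fd),
\]
where $|r(\fd)|\le\Delta\cQ$. Expand the square in $T$ and take $\fd=[\fb_1,\fb_2]$. By Lemma~\ref{lem:weights},
\[
T\le\frac{\kappa_KW(1)x}{|A|\,V(z)}+4^n\Delta\cQ z^2.
\]
We conclude by using Lemma~\ref{lem:V}, the bound $W(1)\le e^{1/10}$, and $2^n\le4^n\Delta\cQ$.
\end{proof}

\section{Brun--Titchmarsh in the abelian case}\label{sec:BT}

It remains to choose $z$.

\begin{proof}[Proof of Lemma~\ref{lem:abelian}]
Put $y:=x/B>1$, and apply Lemma~\ref{lem:sieve} with $z=4\Delta y^{2/5}$. Multiplying by $|A|$ and using Lemma~\ref{lem:degree} in the second term, we find that
\[
|A|\,\pi_g(x,L/K)\le\frac52e^{1/10}\frac{x}{\log y}+32^{n+1}\Delta^3D_K\cQ^4\,y^{4/5}.
\]
Here $\frac52e^{1/10}<2.8$. Since $B=e^{4n+6}\Delta^3D_K\cQ^4$, while $32<e^4$ and $320<e^6$, the coefficient of $y^{4/5}$ is at most $B/10$. Also $\log y\le\frac5ey^{1/5}\le2y^{1/5}$, so $y^{4/5}\le2y/\log y$. Therefore
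\[
|A|\,\pi_g(x,L/K)\le\frac{2.8\,x}{\log y}+\frac{0.2\,By}{\log y}=\frac{3x}{\log(x/B)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{DGRS22}

\bibitem[Deb19]{Deb}
K.~Debaene, \emph{Explicit counting of ideals and a Brun--Titchmarsh inequality for the Chebotarev density theorem}, Int. J. Number Theory \textbf{15} (2019), 883--905.

\bibitem[Deu35]{Deu}
M.~Deuring, \emph{\"Uber den Tschebotareffschen Dichtigkeitssatz}, Math. Ann. \textbf{110} (1935), 414--415.

\bibitem[DGRS22]{DGRS}
J.-M.~Deshouillers, S.~Gun, O.~Ramar\'e, and J.~Sivaraman, \emph{Representing ideal classes of ray class groups by products of prime ideals of small size}, preprint, 2022.

\bibitem[HIS22]{HIS}
D.~Hu, H.~R.~Iyer, and A.~Shashkov, \emph{Modular forms and an explicit Chebotarev variant of the Brun--Titchmarsh theorem}, arXiv:2208.10459.

\bibitem[Lan15]{Lan}
E.~Landau, \emph{\"Uber die Anzahl der Gitterpunkte in gewissen Bereichen (Zweite Abhandlung)}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1915), 209--243.

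\bibitem[LMO79]{LMO}
J.~C.~Lagarias, H.~L.~Montgomery, and A.~M.~Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. \textbf{54} (1979), 271--296.

\bibitem[MMS88]{MMS}
M.~R.~Murty, V.~K.~Murty, and N.~Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

\bibitem[MV73]{MV}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem[Neu99]{Neu}
J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math. Wiss. 322, Springer, Berlin, 1999.

\bibitem[Ser81]{Ser}
J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem[TZ17]{TZ17}
J.~Thorner and A.~Zaman, \emph{An explicit bound for the least prime ideal in the Chebotarev density theorem}, Algebra Number Theory \textbf{11} (2017), 1135--1197; arXiv:1604.01750.

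\bibitem[TZ18]{TZ18}
J.~Thorner and A.~Zaman, \emph{A Chebotarev variant of the Brun--Titchmarsh theorem and bounds for the Lang--Trotter conjectures}, Int. Math. Res. Not. (2018), no.~16, 4991--5027.

\bibitem[Wei83]{Wei}
A.~Weiss, \emph{The least prime ideal}, J. Reine Angew. Math. \textbf{338} (1983), 56--94.

\end{thebibliography}

\end{document}
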